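\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bA}{\mathbb A}
\newcommand{\bL}{\mathbb L}
\newcommand{\Gm}{{\mathbb G}_{\mathrm m}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M^{\hat\mu}}
\newcommand{\oM}{\overline{\mathcal M}{}^{\hat\mu}}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\MF}{MF^{\mathrm{mot},\phi}}
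\newcommand{\red}{\mathrm{red}}
\newcommand{\od}{\odot}
\newcommand{\Up}{\Upsilon}
\newcommand{\dd}{\mathrm d}
\newcommand{\br}[1]{\langle #1\rangle}

\title{On motives of d-critical loci and stationary phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(X,s)$ be an oriented algebraic d-critical locus over an
algebraically closed field of characteristic zero. Bussi, Joyce and
Meinhardt \cite{BJM} showed that the motivic vanishing cycles of its
critical charts, twisted by principal $\Z_2$-bundles, glue to a motive
$MF_{X,s}$. We give a short proof of their theorem, in two steps:
\smallskip

\noindent{\bf(a)} By Taylor's formula to second order, the motivic
vanishing cycle of $f:U\to\bA^1$ is a Gauss sum of $\Hess f$ times a
motive defined by the values of $f$ on arcs in the scheme $\Crit(f)$.
\smallskip

\noindent{\bf(b)} These values depend only on $s$. So we can write down
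$MF_{X,s}$ directly, and check it against one chart at a time.
\smallskip

The other two main results of \cite{BJM}, on third-order thickenings
and on stabilization, follow as corollaries.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\label{s1}

A d-critical locus $(X,s)$, in the sense of Joyce \cite{Joyc}, is a
scheme $X$ covered by critical loci $\Crit(f:U\to\bA^1)$, with a
section $s$ recording each $f$ modulo the square of the ideal of
$\Crit(f)$. Moduli schemes of stable sheaves on Calabi--Yau 3-folds are
examples. Each chart carries the motivic vanishing cycle $\MF_{U,f}$ of
Denef and Loeser \cite{DeLo2} and Looijenga \cite{Looi}. The main
theorem of Bussi, Joyce and Meinhardt \cite[Th.~5.10]{BJM} says that an
orientation of $(X,s)$ lets one assemble these into a single motive
$MF_{X,s}$ on $X$, as needed in the motivic Donaldson--Thomas theory of
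Kontsevich and Soibelman \cite{KoSo}. We reprove it here as
Theorem~\ref{main}, with the same hypotheses and in the same ring.

The proof in \cite{BJM} compares charts. Two charts are embedded in a
third, and each embedding is put in an \'etale local normal form
$f+\sum q_kz_k^2$. The effect of the quadratic terms is then found from
the motivic Thom--Sebastiani Theorem, an extension of it to vector
bundles proved by formal parallel transport, and an induction on rank.
Ben-Bassat, Brav, Bussi and Joyce \cite{BBBJ} and Bu \cite{Bu} build on
the theorem to treat stacks, and Jiang \cite{Jian} develops a
non-archimedean version. We know of no earlier proof by another route.

Our proof uses none of these steps. It starts from the observation
that $s$ can be evaluated on an arc $\delta:\Spec\K[t]/t^{m+1}\to X$
to twice the expected precision, giving a {\it phase\/}
$\sigma(\delta)\in\K[t]/t^{2m+1}$. The phases define a zeta function
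of $(X,s)$, whose value at infinity gives a motive $N_{X,s}$.
Theorem~\ref{statphase} says that in any chart, $\MF_{U,f}$ is
$N_{X,s}$ times an explicit factor coming from the Hessian of $f$. Its
proof discards the arcs in $U$ along which $\dd f$ is too large, since
they contribute zero, and completes the square on the rest. The
orientation then absorbs the Hessian factor, leaving the formula
\begin{equation*}
MF_{X,s}=\bL^{-e/2}\od N_{X,s}\od\Up(Q_e)\qquad
\text{on the locus where $\dim T_xX=e$.}
\end{equation*}
Here $Q_e$ is the $\Z_2$-bundle comparing the orientation with
$\Lambda^eT^*X$. The two remaining main results
\cite[Th.s 3.2 \& 4.4]{BJM} become Corollaries \ref{cor3} and
\ref{corstab}.

We quote only the foundations on which the statement of the theorem
rests: the ring structure $\od$, the rationality of motivic zeta
functions (Theorem \ref{DL}), and Joyce's constructions of the sheaf
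$\cS_X$ and the canonical bundle $K_{X,s}$ (\S\ref{s41}). From
\cite{BJM} we take definitions and notation, but no results.

Several of the ideas are old. The computation in \S\ref{s31} is a
motivic version of the classical stationary phase evaluation of
exponential sums over $\Z/p^n\Z$, for which see D\k{a}browski and
Fisher \cite{DaFi}. Viewing motivic vanishing cycles as limits of
exponential sums is due to Denef and Loeser \cite{DeLo1}. Lemma
\ref{lemhom} is the elementary calculation with Fermat curves that
underlies the definition of $\od$. It is known in various forms
\cite{DaMe,DeLo1,GLM,Looi}, and we include a proof. Splitting the
motive at each point into a minimal part and a quadratic part, the
latter governed by an orientation, is an idea of Kontsevich and
Soibelman \cite[\S\S 5--6]{KoSo}. What we believe to be new is the
description of the minimal part by arcs in $X$, and the resulting
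proof.

Section \ref{s2} sets up motives and vanishing cycles, \S\ref{s3}
proves the stationary phase formula, and \S\ref{s4} deduces the main
theorem.
\medskip

\noindent{\bf Conventions.} The field $\K$ is algebraically closed of
characteristic zero, schemes are of finite type over $\K$, and points
are $\K$-points. Smooth schemes are treated one component at a time,
so they have a dimension. As motives do not see nilpotents, subsets of
arc spaces are given their reduced structure. But a critical locus $X$
keeps its scheme structure when we form $T_xX$ or arcs in~$X$.

\section{Background material}
\label{s2}

We recall the definitions we need from \cite{BJM,DeLo2,Looi}, and
prove two lemmas which put the motivic vanishing cycle in a convenient
form.

\subsection{Rings of motives}
\label{s21}

\begin{dfn}
Let $X$ be a scheme, and $\hat\mu=\varprojlim\mu_n$. Consider
$X$-schemes $A$ with a fibrewise $\hat\mu$-action which factors through
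some $\mu_n$, and whose orbits lie in affine open sets. Form the
abelian group on their isomorphism classes $[A]$, subject to
$[A]=[B]+[A\setminus B]$ for closed invariant $B\subseteq A$, and to the
rule that $[A\times\bA^k]$ is the same for all linear actions on
$\bA^k$. Fibre product over $X$ makes this a ring with identity
$1=[X]$. Inverting $\bL=[X\times\bA^1]$ gives~$\cM_X$.

We mostly use a second product $\od$ on $\cM_X$. If the actions on
$A,B$ factor through $\mu_n$, it is given by
\begin{equation}
[A]\od[B]=(\bL-1)\,[(A\times_XB)/\mu_n]-[J_n(A,B)].
\label{conv}
\end{equation}
The first term has the trivial action. In the second, $J_n(A,B)$ is
the quotient of $\{(v,w)\in\Gm^2:v^n+w^n=1\}\times(A\times_XB)$ by
$(\alpha v,\beta w,a,b)\sim(v,w,\alpha a,\beta b)$ for
$\alpha,\beta\in\mu_n$, and $\mu_n$ acts on it by scaling $(v,w)$.
(This balanced product is the reading of \cite[Def.~2.3]{BJM} for which
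$1$ is the identity.) The product $\od$ is commutative and associative,
and agrees with the fibre product when one factor has trivial action;
see \cite[\S 7]{Looi} and \cite[\S 2.3]{LuSc}. The element
$\bL^{1/2}=1-[X\times\mu_2]$ has $\od$-square $\bL$, as is checked in
Lemma \ref{lemhom}(c), and $\bL^{k/2}$ denotes its $k$-th $\od$-power.
\end{dfn}

\begin{dfn}
For a principal $\Z_2$-bundle $P\to X$, with $\hat\mu$ acting through
$\mu_2=\Z_2$, put $\Up(P)=\bL^{-1/2}\od(1-[P])$. Following
\cite[\S 2.5]{BJM}, let $\oM_X$ be the quotient of $(\cM_X,\od)$ by the
ideal generated by all
$\phi_*\bigl(\Up(P\otimes Q)-\Up(P)\od\Up(Q)\bigr)$, where
$\phi:Y\to X$ is a morphism and $P,Q$ are principal $\Z_2$-bundles on
$Y$. Thus
\begin{equation}
\Up(P\otimes Q)=\Up(P)\od\Up(Q)\quad\text{in $\oM_X$.}
\label{mult}
\end{equation}
A unit $a\in\cO(X)^*$ gives a bundle
$P_a=\{au^2=1\}\subset X\times\bA^1$. We have
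$P_a\otimes P_b\cong P_{ab}$, and $P_a$ is trivial if $a$ is constant.
\end{dfn}

If $X$ is a finite disjoint union of locally closed subsets $S$, then
restriction gives ring isomorphisms
\begin{equation}
\textstyle\cM_X\cong\prod_S\cM_S,\qquad \oM_X\cong\prod_S\oM_S.
\label{strat}
\end{equation}
The inverse of the first is the sum of the pushforwards. The second
follows, as restriction and pushforward along $S\hookrightarrow X$
preserve both $\od$ and the generators of the ideals. So motives may be
defined, and compared, stratum by stratum.

\subsection{Motives of homogeneous functions}
\label{s22}

\begin{dfn}
A {\it homogeneous function of weight\/ $n\ge1$ over\/ $X$} is a pair
$(A,h)$, where $A\to X$ is an affine morphism with a fibrewise
$\Gm$-action, and $h:A\to\bA^1$ satisfies
$h(\lambda a)=\lambda^nh(a)$. Each fibre $A_c=h^{-1}(c)$ is preserved by
$\mu_n\subset\Gm$, and we set
\begin{equation*}
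\br{A,h}=[A_0]-[A_1]\in\cM_X.
\end{equation*}
This is additive when $A$ is cut into $\Gm$-invariant pieces. It plays
the part of the exponential sum of $h$ over~$A$.
\end{dfn}

\begin{lem}
\label{lemhom}
Let\/ $(A,h)$ and\/ $(B,k)$ be homogeneous of weight\/ $n$ over\/ $X$.
\smallskip

\noindent{\bf(a)} The class $[A_0]$ does not change if its action is
replaced by the trivial one.
\smallskip

\noindent{\bf(b)} $\br{A\times_XB,h+k}=\br{A,h}\od\br{B,k}$.
\smallskip

\noindent{\bf(c)} $\br{X\times\bA^1,0}=\bL$ for any linear action on
$\bA^1$. If\/ $n$ is even, the coordinate $u$ has weight\/ $n/2$, and\/
$a\in\cO(X)^*$, then
$\br{X\times\bA^1,au^2}=1-[P_a]=\bL^{1/2}\od\Up(P_a)$. This element has
$\od$-square $\bL$, and so is invertible.
\end{lem}

\begin{proof}
Any reduced $W$, affine over $X$ with a fibrewise $\Gm$-action, can be
cut into finitely many invariant pieces, each either fixed pointwise or
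of the form $C\times\Gm$ with $\lambda(c,w)=(c,\lambda^lw)$ for some
$l\ge1$. By Noetherian induction it is enough to find one nonempty open
piece. Take an invariant open set $\Spec D$ with $D$ a graded domain. If
$D\ne D_0$, the weights of $D$ generate a subgroup $l\Z\ne0$. After
inverting finitely many homogeneous elements there is a unit $w$ of
weight $l$, and then $D=D_0[w^{\pm1}]$, as required. Such a piece has
class $[C\times\bA^1]-[C]=(\bL-1)[C]$ with or without its
$\mu_n$-action. Taking $W=A_0$ proves~(a).

For (b), with all products over $X$, the fibres of $h+k$ over $0$ and
$1$ are
\begin{equation*}
(A_0\times B_0)\amalg W\qquad\text{and}\qquad
(A_0\times B_1)\amalg(A_1\times B_0)\amalg W',
\end{equation*}
where $W=\{h=-k\ne0\}$ and $W'=\{h+k=1,\ hk\ne0\}$. The map
$(v,w,a,b)\mapsto(va,wb)$ identifies $J_n(A_1,B_1)$ with $W'$. As $W$
has no fixed points, it is cut into pieces $C\times\Gm$. On each, $h$ is
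$w^{n/l}$ times a unit on $C$, so $C=\{h=1\}/\mu_n$. Hence
$[W]=(\bL-1)[(A_1\times B_{-1})/\mu_n]$, and an $n$-th root of $-1$
identifies $B_{-1}$ with $B_1$. Thus $[W]-[W']=[A_1]\od[B_1]$ by
\eqref{conv}. By (a), the other three pieces have classes
$[A_0]\od[B_0]$, $[A_0]\od[B_1]$ and $[A_1]\od[B_0]$, which gives~(b).

The formulae in (c) hold by definition. By (b), the square is
$\br{X\times\bA^2,au^2+au'^2}$. A linear change of coordinates turns this
into $\br{X\times\bA^2,vw}=(2\bL-1)-(\bL-1)=\bL$.
\end{proof}

\subsection{Motivic vanishing cycles}
\label{s23}

\begin{dfn}
A series $Z\in\cM_X[[T]]$ {\it has a limit\/} if there is a product $D$
of factors $1-\bL^aT^b$, with $a\in\Z$ and $b\ge1$, such that $DZ$ is a
polynomial of degree at most $r=\deg D$. Then $\lim Z$, its value at
$T=\infty$, is the ratio of the coefficients of $T^r$ in $DZ$ and in
$D$. It is independent of $D$, linear for $\od$, and commutes with
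restriction. By \eqref{strat}, $Z$ has a limit if it has one on each
piece of a finite stratification of~$X$.
\end{dfn}

For a scheme $Y$, let $\cL_n(Y)$ be the space of arcs
$\gamma:\Spec\K[t]/t^{n+1}\to Y$. It is affine over $Y$, and $\Gm$ acts
by $\gamma(t)\mapsto\gamma(\lambda t)$. Now let $U$ be smooth of
dimension $d$, let $f:U\to\bA^1$ be regular, and put $U_0=f^{-1}(0)$.
For $n\ge1$ set
\begin{equation*}
\fA_n=\{\gamma\in\cL_n(U):f(\gamma)\equiv0\bmod t^n\},
\end{equation*}
and let $f_n(\gamma)$ be the coefficient of $t^n$ in $f(\gamma)$. Then
$(\fA_n,f_n)$ is homogeneous of weight $n$ over $U_0$. The {\it motivic
zeta function\/} and its {\it naive\/} version are
\begin{align*}
Z_f&=\textstyle\sum_{n\ge1}[\fA_n\cap\{f_n=1\}]\,\bL^{-nd}T^n,\\
Z_f^{\rm naive}&=\textstyle\sum_{n\ge1}[\fA_n\cap\{f_n\ne0\}]\,
\bL^{-nd}T^n,
\end{align*}
the first with its $\mu_n$-actions and the second with trivial actions.

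\begin{thm}[{Denef and Loeser \cite[\S 3.3]{DeLo2}}]
\label{DL}
Each of\/ $Z_f$ and\/ $Z_f^{\rm naive}$ is a finite
$\cM_{U_0}$-linear combination of finite products of terms
$\bL^{-a}T^b/(1-\bL^{-a}T^b)$ with\/ $a,b\ge1$. In particular, both have
limits.
\end{thm}

Denef and Loeser take $f$ nonconstant. For constant $f$ both series are
zero.

\begin{dfn}
Let $X=\Crit(f)$. If $f|_{X^\red}=0$, the {\it motivic vanishing
cycle\/} is
\begin{equation*}
\MF_{U,f}=\bL^{-d/2}\od(1+\lim Z_f)|_X\in\cM_X.
\end{equation*}
In general $f$ is locally constant on $X^\red$, and where it equals $c$
one uses $f-c$ in this formula. So after shrinking $U$ and subtracting
a constant we may assume that $f|_{X^\red}=0$, and we do so in all
proofs.
\end{dfn}

\begin{lem}
\label{lemeven}
If\/ $f|_{X^\red}=0$ then the series below has a limit, and
\begin{equation*}
\MF_{U,f}=-\bL^{-d/2}\od\lim\textstyle\sum_{m\ge1}
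\bL^{-md}\,\br{\fA_{2m},f_{2m}}|_X\,T^m.
\end{equation*}
\end{lem}

\begin{proof}
Put $b_n=[\cL_n(U_0)]\bL^{-nd}$, with trivial action, so that $b_0=1$.
Since $\fA_n$ is a Zariski locally trivial $\bA^d$-bundle over
$\cL_{n-1}(U_0)$, and $\fA_n\cap\{f_n=0\}=\cL_n(U_0)$, the coefficient
of $T^n$ in $Z_f^{\rm naive}$ is $b_{n-1}-b_n$. Therefore, as in
\cite[\S 3.3]{DeLo2},
$\sum_{n\ge1}b_nT^n=(T-Z_f^{\rm naive})/(1-T)$, which has limit $-1$. By
Lemma \ref{lemhom}(a),
\begin{equation*}
Z:=\textstyle\sum_{n\ge1}\bL^{-nd}\br{\fA_n,f_n}\,T^n
\quad\text{has limit}\quad-(1+\lim Z_f).
\end{equation*}
Replacing each factor $1-\bL^aT^b$ by its multiple $1-\bL^{2a}T^{2b}$,
we can take the denominator $D$ of $Z$ to be a polynomial in $T^2$. Then
$D$ times the even part of $Z$ is the even part of $DZ$, so the even
part of $Z$ has the same limit as $Z$. Finally, substituting $\bL^dT$
for $T^2$ multiplies the top coefficients of numerator and denominator
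by the same power of $\bL$, and so preserves the limit.
\end{proof}

\section{Stationary phase for motivic vanishing cycles}
\label{s3}

Let $U$ be smooth of dimension $d$, let $f:U\to\bA^1$ be regular, and
let $X=\Crit(f)$, with $f|_{X^\red}=0$. We need two definitions to state
our formula.

\begin{dfn}
\label{defphase}
Let $m\ge1$ and $\delta\in\cL_m(X)$. As $U$ is smooth, $\delta$ extends
to an arc $\tilde\delta\in\cL_{2m}(U)$. The {\it phase\/} of $\delta$ is
\begin{equation*}
\sigma(\delta)=f(\tilde\delta)\in\K[t]/t^{2m+1}.
\end{equation*}
It is independent of $\tilde\delta$ by Taylor's formula, since two
extensions agree modulo $t^{m+1}$, and the first derivatives of $f$
vanish on them modulo $t^{m+1}$. Extensions can be chosen locally to
depend algebraically on $\delta$, so the coefficient $\sigma_j$ of $t^j$
in $\sigma$ is a regular function of weight $j$ on $\cL_m(X)$. Put
\begin{equation}
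\begin{split}
\fB_m&=\{\delta\in\cL_m(X):\sigma(\delta)\equiv0\bmod t^{2m}\},\\
\Theta_{U,f}&=\textstyle\sum_{m\ge1}\br{\fB_m,\sigma_{2m}}\,T^m
\in\cM_X[[T]].
\end{split}
\label{theta}
\end{equation}
\end{dfn}

\begin{dfn}
A {\it diagonal stratum\/} is a reduced, affine, locally closed
$S\subseteq X$, lying in an open subset of $U$ with \'etale coordinates,
together with a frame of $TU|_S$ in which
\begin{equation*}
\Hess f=\mathrm{diag}(a_1,\ldots,a_d),\quad a_1=\cdots=a_e=0,\quad
a_{e+1},\ldots,a_d\in\cO(S)^*.
\end{equation*}
As $T_xX$ is the kernel of the Hessian, $e=\dim T_xX$ for all $x\in S$.
We can cut $X$ into finitely many diagonal strata: diagonalize the
Hessian over the function field of a component of $X^\red$, spread out
to an open set, and use Noetherian induction.
\end{dfn}

\begin{thm}
\label{statphase}
The series $\Theta_{U,f}$ has a limit. Put\/
$N_{U,f}=-\lim\Theta_{U,f}$. Then on each diagonal stratum $S$ we have
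\begin{equation}
\MF_{U,f}|_S=\bL^{-e/2}\od N_{U,f}|_S\od
\Up(P_{a_{e+1}})\od\cdots\od\Up(P_{a_d})\quad\text{in $\cM_S$.}
\label{speq}
\end{equation}
\end{thm}

The proof is in \S\ref{s31}.

\begin{ex}
Take $f=z^3$ on $\bA^1$. Then $\fB_m$ consists of the arcs $\delta$ of
order at least $2m/3$. The function $\sigma_{2m}$ is zero on it unless
$3\mid m$, when it is the cube of the coefficient of $t^{2m/3}$ in
$\delta$. So
\begin{equation*}
\Theta_{U,f}=\frac{\bL T+\bL T^2+(1-[\mu_3])\,\bL T^3}{1-\bL T^3},
\end{equation*}
and \eqref{speq} gives the familiar value
$\MF_{U,f}=\bL^{-1/2}\od(1-[\mu_3])$.
\end{ex}

Write $X^{(k)}\subseteq U$ for the subscheme defined by $I_X^k$, where
$I_X$ is the ideal of $X$. Every term on the right of \eqref{speq} can
be read off from $f|_{X^{(3)}}$, so we recover \cite[Th.~3.2]{BJM}. We
will not need this in~\S\ref{s4}.

\begin{cor}
\label{cor3}
Let\/ $f:U\to\bA^1$ and\/ $g:V\to\bA^1$ be any regular functions on
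smooth schemes, with critical loci\/ $X$ and\/ $Y$. An isomorphism
$\Phi:X^{(3)}\to Y^{(3)}$ with\/ $g\circ\Phi=f|_{X^{(3)}}$ identifies
$X$ with\/ $Y$, and\/ $\MF_{U,f}=\Phi|_X^*(\MF_{V,g})$ in~$\cM_X$.
\end{cor}

\begin{proof}
Let $J\supseteq I_Y^3$ be the ideal of $\Phi(X)$ in $V$. As $\dd g$
vanishes in $\Omega_{Y^{(3)}}|_{\Phi(X)}$, we have
$I_Y\subseteq J+I_Y^2$, and iterating gives $I_Y\subseteq J$. By symmetry
$\Phi(X)=Y$.

The arc $\tilde\delta$ of Definition \ref{defphase} factors through
$X^{(2)}$, and $\Phi\circ\tilde\delta$ extends $\Phi\circ\delta$. So
$\Phi$ preserves phases, and $N_{U,f}=\Phi|_X^*(N_{V,g})$. Since
$\Omega_{X^{(3)}}|_X=\Omega_U|_X$, the derivative of $\Phi$ identifies
$TU|_X$ with $TV|_Y$. It preserves the Hessian at each point, because an
arc $\gamma\in\cL_2(U)$ starting in $X$ with velocity $v$ factors
through $X^{(3)}$ and has $f(\gamma)=\frac12\Hess f(v,v)\,t^2$. So $X$
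and $Y$ have matching diagonal strata, on which the right hand sides of
\eqref{speq} agree.
\end{proof}

\subsection{Proof of Theorem \ref{statphase}}
\label{s31}

Fix a diagonal stratum $S$ and $m\ge1$, and put $n=2m$. We will show
that
\begin{equation}
\br{\fA_n,f_n}|_S=\bL^{md}\od\br{\fB_m,\sigma_n}|_S\od
\textstyle\bigodot_{i>e}\bigl(\bL^{1/2}\od\Up(P_{a_i})\bigr).
\label{key}
\end{equation}
The last factor is independent of $m$, and invertible by Lemma
\ref{lemhom}(c). So \eqref{key} and Lemma \ref{lemeven} imply that
$\Theta_{U,f}$ has a limit on each $S$, hence on $X$, and that
\eqref{speq} holds.

Centre the \'etale coordinates at a variable point of $S$, and change
them linearly to match the given frame. The Taylor series of $f$ becomes
\begin{equation*}
F=\textstyle\frac12\sum_ia_iz_i^2+(\text{terms of degree}\ge3)
\in\cO(S)[[z_1,\ldots,z_d]].
\end{equation*}
An arc in $\cL_n(U)$ starting at a given point of $S$ is a vector of
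polynomials $\gamma_i=\sum_{j=1}^n\gamma_{ij}t^j$. So
$\cL_n(U)|_S=S\times\bA^{nd}$, with $\gamma_{ij}$ of weight $j$. Write
$\partial_iF(\gamma)=\sum_{j\ge1}p_{ij}t^j$. For $j\le n$, the function
$p_{ij}$ has weight $j$, and
\begin{equation}
p_{ij}=a_i\gamma_{ij}+(\text{a polynomial over $\cO(S)$ in the
$\gamma_{kl}$ with $l<j$}).
\label{grad}
\end{equation}
If $\epsilon$ is a vector of polynomials with
$\epsilon\equiv ut^m\bmod t^{m+1}$ for some $u\in\K^d$, then Taylor's
formula gives
\begin{equation}
F(\gamma+\epsilon)\equiv F(\gamma)+\textstyle\sum_i
\partial_iF(\gamma)\,\epsilon_i+\frac12\,t^n\sum_ia_iu_i^2
\mod t^{n+1}.
\label{taylor}
\end{equation}

Let $\Sigma$ be the list of those $p_{ij}$ with $j<m$, or with $j=m$ and
$i\le e$, arranged so that $j$ is nondecreasing. By \eqref{grad}, the
functions in $\Sigma$ depend only on $\gamma\bmod t^m$. We cut
$\fA_n|_S$ into $\Gm$-invariant pieces according to the first function
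in $\Sigma$ which is nonzero, if there is one.
\smallskip

\noindent{\bf Step 1: the nonstationary pieces contribute zero.} Let $A$
be the piece where $p_{ij}$ is the first nonzero function in $\Sigma$.
On $A$ we have $\partial_iF(\gamma)\equiv p_{ij}t^j\bmod t^{j+1}$. Add
$w\in\K$ to the coordinate $\gamma_{i,n-j}$. As $n-j\ge m$, this changes
no function in $\Sigma$. By \eqref{taylor} it adds $p_{ij}wt^n$ to
$F(\gamma)$; there is no quadratic term, since either $n-j>m$ or
$a_i=0$. Thus $A=C\times\bA^1$, where $C=A\cap\{\gamma_{i,n-j}=0\}$, and
\begin{equation*}
f_n=f_n|_C+p_{ij}\,\gamma_{i,n-j}.
\end{equation*}
Since $p_{ij}$ is a unit on $C$, each fibre of $f_n$ projects
isomorphically and $\mu_n$-equivariantly onto $C$. Hence
$\br{A,f_n}=[C]-[C]=0$.
\smallskip

\noindent{\bf Step 2: complete the square on the remaining piece.} Write
an arbitrary $\gamma\in\cL_n(U)|_S$ as
\begin{equation*}
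\gamma=\delta+ut^m+\eta,\qquad
u_i=0\ \text{ for $i\le e$},\qquad
u_i=p_{im}(\gamma)/a_i\ \text{ for $i>e$},
\end{equation*}
where $\eta$ collects the terms of degree greater than $m$. By
\eqref{grad}, this is the unique choice of $u_{e+1},\ldots,u_d$ making
$p_{im}(\delta)=0$ for all $i>e$. The functions in $\Sigma$ take the
same values on $\gamma$ and $\delta$. So they all vanish on $\gamma$
exactly when $\partial_iF(\delta)\equiv0\bmod t^{m+1}$ for all $i$, that
is, when $\delta\in\cL_m(X)$. Therefore $\gamma\mapsto(\delta,u,\eta)$
is a $\Gm$-equivariant isomorphism from the zero locus of $\Sigma$ to
$\cL_m(X)|_S\times\bA^{d-e}\times\bA^{md}$. On this locus, apply
\eqref{taylor} at $\delta$ with $\epsilon=ut^m+\eta$. The linear term is
divisible by $t^{m+1}\cdot t^m$, so
\begin{equation*}
F(\gamma)\equiv\sigma(\delta)+\textstyle\frac12\,t^n\sum_{i>e}a_iu_i^2
\mod t^{n+1}.
\end{equation*}
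The remaining piece of $(\fA_n|_S,f_n)$ is thus
\begin{equation*}
\bigl(\fB_m|_S\times\bA^{d-e}\times\bA^{md},\
\sigma_n+\textstyle\frac12\sum_{i>e}a_iu_i^2\bigr),
\end{equation*}
with each $u_i$ of weight $m$. By Lemma \ref{lemhom}(b),(c), its motive
is the right hand side of \eqref{key}. This proves the theorem.\qed

\section{Motives of d-critical loci}
\label{s4}

We recall d-critical loci in \S\ref{s41}, state the main theorem in
\S\ref{s42}, and prove it in~\S\ref{s43}.

\subsection{Background on d-critical loci}
\label{s41}

Joyce \cite[Th.~2.1]{Joyc} attaches a sheaf $\cS_X$ to each scheme $X$.
If $R\subseteq X$ is open and $i:R\hookrightarrow U$ is a closed
embedding in a smooth scheme, with ideal $I\subseteq i^{-1}\cO_U$, there
is an injection $\iota_{R,U}:\cS_X|_R\to i^{-1}\cO_U/I^2$, whose image
consists of the classes $f+I^2$ with $\dd f\equiv0\bmod I$. These
injections are compatible with pullback of functions along any morphism
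$U\to V$ which commutes with the embeddings.

\begin{dfn}
Let $s\in H^0(\cS_X)$. A {\it critical chart\/} $(R,U,f,i)$ consists of
$R,U,i$ as above and a regular function $f$ on $U$, such that
$i(R)=\Crit(f)$ as schemes, $f$ vanishes on $i(R)^\red$, and
$\iota_{R,U}(s|_R)=f+I^2$. The pair $(X,s)$ is an {\it algebraic
d-critical locus\/} if such $R$ cover $X$ \cite[Def.~2.5]{Joyc}.
\end{dfn}

An {\it embedding\/} of one chart $(R,U,f,i)$ in another $(R',V,g,j)$,
with $R\subseteq R'$, is a locally closed embedding $\Phi:U\to V$ with
$\Phi\circ i=j|_R$ and $g\circ\Phi=f$. The Hessian of $g$ induces a
nondegenerate quadratic form on the normal bundle of $U$ along $R$, and
its determinant gives an isomorphism
$J_\Phi:i^*K_U^{\otimes2}\to j^*K_V^{\otimes2}$ on $R^\red$
\cite[Def.~2.26]{Joyc}. Embeddings will appear only in
Corollary~\ref{corstab}.

\begin{thm}[{Joyce \cite[Th.~2.28]{Joyc}}]
\label{canon}
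An algebraic d-critical locus $(X,s)$ has a canonical line bundle
$K_{X,s}$ on $X^\red$. It comes with isomorphisms
\begin{equation*}
\kappa_x:K_{X,s}|_x\to(\Lambda^{\rm top}T_x^*X)^{\otimes2},\qquad
\iota_{R,U,f,i}:K_{X,s}|_{R^\red}\to i^*K_U^{\otimes2}|_{R^\red}
\end{equation*}
for all points $x$ and all critical charts, with these properties:
\smallskip

\noindent{\bf(i)} For $x\in R$, the map
$\iota_{R,U,f,i}|_x\circ\kappa_x^{-1}$ is obtained by taking top
exterior powers in the exact sequence
\begin{equation}
0\longrightarrow T_xX\longrightarrow T_{i(x)}U
\xrightarrow{\ \Hess f\ }T^*_{i(x)}U\longrightarrow T_x^*X
\longrightarrow0.
\label{exact}
\end{equation}

\noindent{\bf(ii)} For an embedding $\Phi$ as above,
$\iota_{R',V,g,j}|_{R^\red}=J_\Phi\circ\iota_{R,U,f,i}$.
\end{thm}

Explicitly, if $\Hess f=\mathrm{diag}(0,\ldots,0,a_{e+1},\ldots,a_d)$
with $a_k\ne0$, in a basis of $T_{i(x)}U$ with dual basis
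$\xi_1,\ldots,\xi_d$, then the map in (i) is
\begin{equation}
(\xi_1\wedge\cdots\wedge\xi_e)^{\otimes2}\longmapsto
c\,a_{e+1}\cdots a_d\,(\xi_1\wedge\cdots\wedge\xi_d)^{\otimes2}.
\label{det}
\end{equation}
Here $c\in\K^*$ depends only on $d,e$ and on conventions about signs and
factors of~$2$. Its value will not matter, since it is a square in $\K$.

\begin{dfn}
An {\it orientation\/} of $(X,s)$ is a line bundle $K_{X,s}^{1/2}$ on
$X^\red$ with an identification of its square with $K_{X,s}$. Given one,
each critical chart determines a principal $\Z_2$-bundle $Q_{R,U,f,i}$
on $R$, whose local sections are the isomorphisms
$\alpha:K_{X,s}^{1/2}\to i^*K_U$ over $R^\red$ with
$\alpha^{\otimes2}=\iota_{R,U,f,i}$.
\end{dfn}

\subsection{The main result, and consequences}
\label{s42}

Let $(X,s)$ be an oriented algebraic d-critical locus. An arc in $X$
lies in every chart containing its starting point, and each such chart
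gives it a phase.

\begin{lem}
\label{lemphase}
The phase of\/ $\delta\in\cL_m(X)$ is the same in all critical charts.
\end{lem}

\begin{proof}
Let $\delta$ lie in $(R,U,f,i)$ and $(R',V,g,j)$. Then $(i,j)$ embeds
$R\cap R'$ as a closed subscheme, with ideal $I$, of an open set
$W\subseteq U\times V$. By compatibility with the two projections,
$f\circ\pi_U$ and $g\circ\pi_V$ both represent $\iota_{R\cap R',W}(s)$,
so they differ by a section of $I^2$. Extend $i\circ\delta$ and
$j\circ\delta$ to $\tilde\delta_U\in\cL_{2m}(U)$ and
$\tilde\delta_V\in\cL_{2m}(V)$. The arc
$(\tilde\delta_U,\tilde\delta_V)$ pulls $I$ back into $(t^{m+1})$, and
so pulls $I^2$ back to zero. Hence
$f(\tilde\delta_U)=g(\tilde\delta_V)$.
\end{proof}

\begin{dfn}
By Lemma \ref{lemphase}, equation \eqref{theta} defines a series
$\Theta_{X,s}\in\cM_X[[T]]$ which restricts to $i^*\Theta_{U,f}$ on each
chart. Finitely many charts cover $X$, so it has a limit by Theorem
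\ref{statphase}. Put $N_{X,s}=-\lim\Theta_{X,s}\in\cM_X$.

Let $X_e$ be the reduced locally closed subscheme of $X$ on which
$\dim T_xX=e$. Then $T^*X|_{X_e}$ is a vector bundle of rank $e$. In any
chart, \eqref{exact} is an exact sequence of vector bundles on
$R\cap X_e$. So by Theorem \ref{canon}(i) the $\kappa_x$ form an
isomorphism of line bundles
$\kappa:K_{X,s}|_{X_e}\to(\Lambda^eT^*X|_{X_e})^{\otimes2}$. Let
$Q_e\to X_e$ be the principal $\Z_2$-bundle of local isomorphisms
$\beta:K_{X,s}^{1/2}|_{X_e}\to\Lambda^eT^*X|_{X_e}$ with
$\beta^{\otimes2}=\kappa$.
\end{dfn}

The first assertion of the next theorem is \cite[Th.~5.10]{BJM}.

\begin{thm}
\label{main}
For each oriented algebraic d-critical locus $(X,s)$ of finite type,
exactly one element\/ $MF_{X,s}\in\oM_X$ satisfies
\begin{equation}
MF_{X,s}|_R=i^*(\MF_{U,f})\od\Up(Q_{R,U,f,i})\quad\text{in $\oM_R$}
\label{glue}
\end{equation}
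for all critical charts $(R,U,f,i)$. It is given by
\begin{equation}
MF_{X,s}|_{X_e}=\bL^{-e/2}\od N_{X,s}|_{X_e}\od\Up(Q_e),\qquad
e=0,1,\ldots.
\label{formula}
\end{equation}
\end{thm}

In \cite{BJM} the theorem is deduced from a stabilization formula
\cite[Th.~4.4]{BJM}. Here the implication goes the other way.

\begin{cor}
\label{corstab}
Let\/ $\Phi:U\hookrightarrow V$ be an embedding of smooth schemes, let\/
$g:V\to\bA^1$ be regular, and put\/ $f=g\circ\Phi$. Suppose that\/
$\Phi$ maps $X=\Crit(f)$ isomorphically onto $\Crit(g)$, and let\/
$P_\Phi\to X$ be the principal\/ $\Z_2$-bundle of square roots of\/
$J_\Phi$. Then
$\Phi|_X^*(\MF_{V,g})=\MF_{U,f}\od\Up(P_\Phi)$ in~$\oM_X$.
\end{cor}

\begin{proof}
Since $f=g\circ\Phi$, the functions $f$ and $g$ define the same section
$s$ of $\cS_X$. They give two charts on $(X,s)$, each covering $X$.
Orient $(X,s)$ by $K_U|_{X^\red}$. The bundle $Q$ of the first chart is
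then trivial, and that of the second is $P_\Phi$ by Theorem
\ref{canon}(ii). So \eqref{glue} gives
$\MF_{U,f}=\Phi|_X^*(\MF_{V,g})\od\Up(P_\Phi)$. Now multiply by
$\Up(P_\Phi)$, whose square is $1$ by~\eqref{mult}.
\end{proof}

\begin{rem}
{\bf(a)} The right hand side of \eqref{formula} makes sense before
passing to the quotient ring, so $MF_{X,s}$ has a canonical lift to
$\cM_X$. We do not claim that this lift satisfies \eqref{glue} in
$\cM_R$, as the last step of the proof below uses~\eqref{mult}.
\smallskip

\noindent{\bf(b)} Formula \eqref{formula} commutes with restriction to
open sets. So it also applies when $X$ is only locally of finite type,
using the rings of locally finite sums in \cite[Rem.~5.11]{BJM}.
\end{rem}

\subsection{Proof of Theorem \ref{main}}
\label{s43}

Finitely many charts cover $X$, so uniqueness follows from
\eqref{strat}. For existence, define $MF_{X,s}$ by \eqref{formula},
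again using \eqref{strat}. Fix a chart $(R,U,f,i)$, and identify $R$
with $\Crit(f)$. It is enough to check \eqref{glue} on a diagonal
stratum $S\subseteq R\cap X_e$.

Let $\xi_1,\ldots,\xi_d$ be dual to the frame on $S$, and let
$\omega:\Lambda^eT^*X|_S\to K_U|_S$ be the isomorphism sending
$\xi_1\wedge\cdots\wedge\xi_e$ to $\xi_1\wedge\cdots\wedge\xi_d$. Put
$a=c\,a_{e+1}\cdots a_d$. Then \eqref{det} says that
$\iota_{R,U,f,i}=a\,\omega^{\otimes2}\circ\kappa$ on $S$. If $au^2=1$
and $\alpha^{\otimes2}=\iota_{R,U,f,i}$, it follows that
$\beta=u\,\omega^{-1}\circ\alpha$ has $\beta^{\otimes2}=\kappa$. Thus
\begin{equation*}
Q_e|_S\cong P_a\otimes Q_{R,U,f,i}|_S\cong
P_{a_{e+1}}\otimes\cdots\otimes P_{a_d}\otimes Q_{R,U,f,i}|_S.
\end{equation*}
Using this with \eqref{formula} and \eqref{mult}, and then Theorem
\ref{statphase}, we find that in $\oM_S$
\begin{align*}
MF_{X,s}|_S&=\bL^{-e/2}\od N_{U,f}|_S\od
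\Up(P_{a_{e+1}})\od\cdots\od\Up(P_{a_d})\od\Up(Q_{R,U,f,i})|_S\\
&=\MF_{U,f}|_S\od\Up(Q_{R,U,f,i})|_S.
\end{align*}
This is \eqref{glue} on $S$, and the proof is complete.\qed

\end{document}
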